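# Wronskians with non-real zeros and Specht modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We prove a lower bound for the number of real spaces of polynomials with a given real Wronskian. The bound is expressed through a representation of the symmetric group in characteristic 2, and it can be very large when the known signed counts of solutions vanish.

Let $\lambda=(\lambda_1\ge\dots\ge\lambda_k>0)$, $k\ge2$, be a partition of $n$. Let $\Omega_\lambda$ be the Schubert cell of $k$-dimensional spaces $V\subset\mathbf C[z]$ which have a basis of degrees
$$d_i=\lambda_i+k-i,\qquad 1\le i\le k.$$
The normalized Wronskian of such a basis defines a map $W:\Omega_\lambda\to\mathcal P_n$ to the space of monic polynomials of degree $n$. Its fibers are the solution sets of Schubert problems for flags osculating the rational normal curve. This map is finite, and its degree is the number $f^\lambda$ of standard Young tableaux of shape $\lambda$ [3]. A space $V$ is *real* if it has a basis of real polynomials.

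**Problem 1.** *Let $w\in\mathcal P_n$ be a real polynomial with $c$ pairs of non-real zeros. How many points of $W^{-1}(w)$ must be real?*

We count zeros and solutions with multiplicities, and denote the minimum over all such $w$ by $N(\lambda,c)$.

The equality $N(\lambda,0)=f^\lambda$ is the conjecture of B. and M. Shapiro, proved in [4] for $k=2$ and in [13] in general. For $c>0$ two general bounds are known, and both are signed counts. One is the degree of the real Wronski map, found by Eremenko and Gabrielov [5]. The other is
$$N(\lambda,c)\ge|\chi^\lambda(\sigma)|,\tag{1}$$
where $\chi^\lambda$ is the irreducible character of $S_n$ and $\sigma$ is a product of $c$ disjoint transpositions. It is due to Mukhin and Tarasov [12], and was interpreted as a degree by Levinson and Purbhoo [11]; see also [1].

These bounds do not account for all the minima observed in [8]. A congruence modulo 4 sometimes gives two real solutions [9], and hooks can be treated by solving the equations explicitly [8]. Mukhin and Tarasov raised the question of improving (1). We answer it with a bound which holds for every $\lambda$ and contains both signed counts as well as the bound for hooks.

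Let $M^\lambda$ be the free abelian group on *tabloids*, that is, distributions of $1,\dots,n$ into rows of lengths $\lambda_1,\dots,\lambda_k$. The *polytabloid* of a tableau is the alternating sum of the tabloids obtained by permuting its entries within columns. Polytabloids span the *Specht module* $S^\lambda\subset M^\lambda$. Those of standard tableaux form a basis of $S^\lambda$, which extends to a basis of $M^\lambda$ [10, §8]. We put
$$s(\lambda,c)=f^\lambda-2\,\mathrm{rank}\left(1+\sigma\ \text{ on }\ S^\lambda/2S^\lambda\right).$$
This is the number of Jordan blocks of size one of $\sigma$ modulo 2.

**Theorem 1** *For all $\lambda$ and $0\le c\le n/2$ we have $N(\lambda,c)\ge s(\lambda,c)$.*

Here is what this gives in several situations.

1\. The number $s(\lambda,c)$ is at least $|\chi^\lambda(\sigma)|$ (Section 2), and at least the absolute value of the degree in [5] (end of Section 4).

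2\. Let $\lambda=(n-l,1^l)$ and $2c<n$. Then $s(\lambda,c)$ is the coefficient of $x^l$ in $(1+x)^{n-1-2c}(1+x^2)^c$. This is the bound of Hein, Hillar and Sottile [8], which is sharp [12]. The character is given by the same expression with $1-x^2$ in place of $1+x^2$.

3\. For general $\lambda$ we obtain two estimates in which no cancellation occurs. Partitions are added row by row.

**Theorem 2** *Let $\delta=(k-1,k-2,\dots,0)$. Then*
$$N(\lambda,c)\ge\sum_{\alpha+2\beta=\lambda}f^\alpha f^\beta\qquad\text{and}\qquad N(\lambda,c)\ge f^\delta\sum_{\delta+2\beta\subset\lambda}f^\beta f^{\lambda/(\delta+2\beta)},\tag{2}$$
*where $\alpha$ and $\beta$ are partitions and $|\beta|=c$.*

4\. Let $\lambda=(m^k)$, so that $\Omega_\lambda$ is the big cell of a Grassmannian. The next theorem solves Problem 1 in the logarithmic scale, as $k\to\infty$, for the indicated values of $c$.

**Theorem 3** *Let $\lambda=(m^k)$, $m\ge k$, $n=mk$ and $0\le c\le n/2$. If $k$ divides $c$, or if $c\le k\lfloor (m-k+1)/2\rfloor$, then*
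$$17^{-n}k^{n-c}\le N(\lambda,c)\le k^{n-c}.$$

For example, take $m=c=k$ odd. Then $\chi^\lambda(\sigma)=0$, because $\lambda$ is self-conjugate and $\sigma$ is odd. The degree in [5] is zero too. But $f^\lambda\le k^n$, so Theorem 3 gives
$$N(\lambda,k)=(f^\lambda)^{1-o(1)},\qquad k\to\infty .$$
Thus the signed counts are not sharp even in the logarithmic scale. For $k=5$, the first estimate in (2) guarantees $f^{(3^5)}=6006$ real solutions, while [5], [9] and [12] guarantee none.

We do not know whether $N(\lambda,c)=s(\lambda,c)$ for all $\lambda$ and $c$, so the exact value in Problem 1 remains open in general.

## 2. Specht modules

Let $A$ be a free module of finite rank over $\mathbf Z$ or $\mathbf Z_{(2)}$, with an involution $\kappa$. The operator $1+\kappa$ on $A/2A$ has square zero, and we put
$$s(A)=\dim\bigl(\ker(1+\kappa)/\mathrm{im}\,(1+\kappa)\bigr).$$
So $s(\lambda,c)=s(S^\lambda)$ with $\kappa=\sigma$. The number $s(A)$ is additive on direct sums. It does not change when $\kappa$ is replaced by $-\kappa$, or $A$ by its dual. We need three more properties.

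(i) If $\kappa$ permutes a basis up to signs, then $s(A)$ is the number of basis vectors fixed up to sign.

(ii) If $A'\subset A$ is invariant and $A/A'$ is free, then $s(A)\le s(A')+s(A/A')$. Indeed, the rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks.

(iii) $s(A)\ge|\mathrm{tr}\,\kappa|$. Indeed, the rank of $1+\kappa$ modulo 2 is at most the rank over $\mathbf Q$ of each of $1\pm\kappa$.

For the hook $(n-l,1^l)$ we choose $\sigma$ fixing $1$. The standard polytabloids correspond to the $l$-subsets of $\{2,\dots,n\}$, and $\sigma$ permutes them up to signs. So (i) gives the formula stated in case 2.

Now we derive Theorems 2 and 3 from Theorem 1.

*Proof of Theorem 2.* For the first estimate we work modulo 2, and apply the Brauer map to polytabloids, as Wildon does in [18]. Let $\mathrm{Br}$ be the projection of $M^\lambda$ which erases the tabloids not fixed by $\sigma$. It annihilates the image of $1+\sigma$. So $s(\lambda,c)$ is at least the dimension of the image under $\mathrm{Br}$ of the $\sigma$-invariant part of $S^\lambda/2S^\lambda$.

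If $\lambda=\alpha+2\beta$, the columns of $\lambda$ are those of $\alpha$ together with two copies of each column of $\beta$. Take a standard tableau $T$ of shape $\alpha$ filled with the fixed points of $\sigma$, and a standard tableau $U$ of shape $\beta$ filled with its 2-cycles. Write the two members of each cycle in the two copies of its column. The polytabloid of the resulting tableau of shape $\lambda$ is $\sigma$-invariant. One of its tabloids is fixed exactly when twin columns are permuted in the same way. So its image under $\mathrm{Br}$ is the tensor product of the polytabloids of $T$ and $U$. These products are linearly independent, and different pairs $(\alpha,\beta)$ involve different tabloids. This proves the first estimate.

For the second we may assume that the sum is not empty. All hook lengths of $\delta$ are odd, so the central idempotent $\eta$ of $S_{|\delta|}$ corresponding to $\delta$ has coefficients in $\mathbf Z_{(2)}$. Let $\sigma$ fix $1,\dots,|\delta|$. Then $\eta$ splits off a $\sigma$-invariant direct summand of $S^\lambda\otimes\mathbf Z_{(2)}$, and (iii) gives
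$$s(\lambda,c)\ge|\mathrm{tr}\,\sigma\eta|=f^\delta\,|\chi^{\lambda/\delta}(\sigma)|.$$
We compute this skew character by the Murnaghan–Nakayama rule, adding the $c$ dominoes first. Consecutive rows among the $k$ rows of $\delta+2\beta$ differ by odd numbers. So no vertical domino can be added, and adding a horizontal one amounts to adding a box to $\beta$. All signs are positive, and we obtain the second sum in (2). $\Box$

*Proof of Theorem 3.* By [11, §2], there is a real $w$ with $c$ pairs of non-real zeros whose real preimages are simple and correspond to the chains of partitions from $\emptyset$ to $\lambda$ in which $c$ prescribed steps add a domino and the others add a box. Each step can be made in at most $k$ ways, which gives the upper bound.

Under our assumptions one of the sums in (2) is not empty. A term of it counts the standard fillings of at most three skew shapes, each contained in $(m^k)$, with $r=n-c$ boxes in total. These shapes have at most $6m$ antidiagonals altogether, of sizes $r_j$. Filling the antidiagonals one after another, we get at least
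$$\prod r_j!\ge\prod\left(\frac{r_j}{e}\right)^{r_j}\ge\left(\frac{r}{6em}\right)^r=k^r\left(\frac r{6en}\right)^r\ge k^r(6e)^{-n}$$
fillings, and $6e<17$. $\Box$

## 3. Critical points

To prove Theorem 1 we deform polynomials to quasi-polynomials and represent the solutions as critical points of a function to which Morse theory applies. Complex conjugation acts on the resulting homology, and non-real critical points contribute nothing to the invariant $s$. This is the mechanism of Smith theory [2]. The main task is to identify the homology over $\mathbf Z$.

Solutions of the Wronski problem are known to be critical points of a master function [15], whose Lefschetz thimbles carry representations of braid groups; see for example [6]. We use a different function, whose behavior at infinity is easy to control. It is based on Wilson's correspondence between quasi-polynomials and Calogero–Moser pairs of matrices [19], which was related to reality questions in [7]. We prove the case of this correspondence that we need.

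Fix real numbers $h_1<\dots<h_k$. For $q=(q_1,\dots,q_k)\in Y=\prod\mathcal P_{\lambda_i}$, let $V_q$ be the span of the functions $u_i=e^{h_iz}q_i$. Their Wronskian is a constant multiple of $e^{(h_1+\dots+h_k)z}W_h(q)$, where $W_h(q)\in\mathcal P_n$.

Give weight $j$ to the $j$-th coefficient of a monic polynomial. Then $W_h$ is the map $q\mapsto q_1\cdots q_k$ plus terms of lower weight. So it is finite, of degree $n!/\prod\lambda_i!$. We denote its Jacobian by $J(q)$.

Let $E_i$ consist of the functions $e^{h_iz}p(z)$ with $\deg p<\lambda_i$. Put $E=\bigoplus E_i$, and define $E^+$ in the same way with $\deg p\le\lambda_i$. Let $D$ be the operator $\partial=d/dz$ on $E$, and put
$$u=\sum u_i,\qquad a(y)=\prod(y-h_i).$$
The span $K$ of $u,u',\dots,u^{(k-1)}$ is a complement to $E$ in $E^+$, since the leading coefficients form a Vandermonde matrix. Let $\pi:E^+\to E$ be the projection along $K$, and define
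$$X_qy=\pi(zy)\quad(y\in E),\qquad v_q=\pi(u^{(k)})=a(\partial)u .$$
The component of $v_q$ in $E_i$ has degree $\lambda_i-1$ and leading coefficient $\lambda_ia'(h_i)\neq0$. So $v_q$ is a cyclic vector of $D$. Differentiating the relation $zy-X_qy\in K$ and applying $\pi$, we see that the image of $[D,X_q]-1$ lies in $\mathbf Cv_q$.

Fix a real cyclic vector $v$ of $D$, and define $b_q\in\mathbf C[D]$ by $b_qv=v_q$. The eigenvalues of $b_q$ are non-zero and independent of $q$. So $\Psi(q)=b_q^{-1}X_qb_q$ is a real polynomial map from $Y$ to
$$\mathcal X=\{X\in\mathrm{End}\,E:\ \mathrm{im}\,([D,X]-1)\subset\mathbf Cv\}.$$

We will use twice the following remark:
$$\text{if $v$ is cyclic for $B$ and }\ \mathrm{im}\,[B,Z]\subset\mathbf Cv,\ \text{ then }\ Z\in\mathbf C[B].\tag{3}$$
Indeed, if $[B,Z]=v\otimes\phi$, then $\phi(B^jv)=\mathrm{tr}\,B^j[B,Z]=0$ for all $j$. So $\phi=0$, and $Z$ commutes with $B$.

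**Lemma 1** *The map $\Psi:Y\to\mathcal X$ is an isomorphism. The characteristic polynomial of $\Psi(q)$ is $W_h(q)$. The vector $v$ fails to be cyclic for $\Psi(q)$ if and only if a non-zero function in $V_q$ has a zero of order at least $k+1$.*

*Proof.* Left eigenvectors of $X_q$ with eigenvalue $x$ correspond to functionals $\psi$ on $E^+$ which vanish on $(z-x)E$ and on $K$. The first condition means that $\psi(\sum y_i)=\sum\gamma_iy_i(x)$ with some constants $\gamma_i$. The second means that $U=\sum\gamma_iu_i$ has a zero of order at least $k$ at $x$. So the eigenvalues of $X_q$ are the zeros of $W_h(q)$. This identifies the characteristic polynomial when these zeros are simple, and hence always. Furthermore, $\psi(v_q)=U^{(k)}(x)$. A vector is non-cyclic exactly when some left eigenvector annihilates it, so the last assertion follows.

By (3), $\mathcal X$ is an affine space of dimension $n$. An injective polynomial map of $\mathbf C^n$ to itself is an automorphism [16], so it remains to prove injectivity. Suppose that $\Psi(q)=\Psi(\tilde q)$. Then $b=b_{\tilde q}b_q^{-1}$ is unipotent and $bX_q=X_{\tilde q}b$. Write $b=\beta_i(\partial-h_i)$ on $E_i$, where $\beta_i$ is a polynomial. On the elements of $E_i$ of degree at most $\lambda_i-2$, both $X_q$ and $X_{\tilde q}$ are multiplication by $z$. So $\beta_i'(\partial-h_i)$ annihilates these elements, which implies that $b=1$. Thus $X_q=X_{\tilde q}$. As $E^+=E+zE$, we obtain $K=\tilde K$, and $u-\tilde u\in K\cap E=0$. $\Box$

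Choose a real basis of $E$ whose first vector is $v$. Let $G$ be the group of $g\in GL(E)$ with $gv=v$, and let $\mathfrak g$ be its Lie algebra. Its complex dimension $\nu=n^2-n$ is even. Let $C_w$ be the companion matrix of $w\in\mathcal P_n$. The formula
$$X=gC_wg^{-1}$$
identifies $\mathcal P_n\times G$ with the set of $X$ for which $v$ is cyclic, and $g=(v,Xv,\dots,X^{n-1}v)$. We define
$$\Phi_w(g)=\mathrm{tr}\,DX+\log\det g,\qquad F_w=\mathrm{Re}\,\Phi_w .$$
For $X=\Psi(q)$ we put $\theta(q)=\det(v,Xv,\dots,X^{n-1}v)$. Let $\mathcal P_n^\circ$ be the set of polynomials with simple zeros. By Lemma 1, $\theta(q)\ne0$ whenever $W_h(q)\in\mathcal P_n^\circ$.

**Lemma 2** *Critical points of $F_w$ correspond bijectively to the solutions of $W_h(q)=w$ with $\theta(q)\ne0$, and real points correspond to real solutions. The Hessian determinant of $\Phi_w$ at such a point, in a real right-invariant frame, is $\theta(q)J(q)$ times a non-zero real constant.*

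*Proof.* The derivative of $\Phi_w$ along $\xi g$, $\xi\in\mathfrak g$, is
$$L(X)(\xi)=\mathrm{tr}\,\xi(1-[D,X]).$$
The zero set of the affine map $L:\mathrm{End}\,E\to\mathfrak g^*$ is $\mathcal X$. This proves the first assertion and shows that $L$ is surjective. By Lemma 1, the Jacobian of the map $X\mapsto(\det(z-X),L(X))$ at $\Psi(q)$ is a non-zero constant times $J(q)$. In the variables $(w,g)$, the Jacobian of the same map is the Hessian determinant. The change of variables is
$$\dot X=g\left([g^{-1}\xi g,C_w]+\dot C_w\right)g^{-1}.$$
The map $(\dot w,\zeta)\mapsto[\zeta,C_w]+\dot C_w$ is invertible for every $w$, so its determinant is constant. The map $\xi\mapsto g^{-1}\xi g$ on $\mathfrak g=\mathrm{Hom}(E/\mathbf Cv,E)$ has determinant $\det g=\theta(q)$. $\Box$

We equip $G$ with a left-invariant Hermitian metric preserved by complex conjugation. This metric is complete.

**Lemma 3** *Let $Q\subset\mathcal P_n^\circ$ be compact. For every $T$, the set where $F\le T$ and $|\nabla F|\le1$ is compact in $Q\times G$. Moreover, $|\partial F/\partial w|\le \mathrm{const}\,(1+|\nabla F|)$ on $Q\times G$. Here $\nabla$ is the gradient along $G$.*

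*Proof.* Put $Z=g^{-1}Dg$, so that $\Phi_w=\mathrm{tr}\,ZC_w+\log\det g$. The derivative along $g\xi$ is $\mathrm{tr}\,\xi(1+[C_w,Z])$. We claim that
$$|Z|\le\mathrm{const}\,(1+|\nabla F|).\tag{4}$$
Otherwise a sequence of matrices $Z/|Z|$, with $|Z|\to\infty$, tends to some $Z_0\ne0$ with $\mathrm{im}\,[C_w,Z_0]\subset\mathbf Cv$ and $w\in Q$. The spectrum of $Z$ is fixed, so $Z_0$ is nilpotent. By (3), $Z_0$ is a polynomial in the diagonalizable matrix $C_w$, a contradiction.

The second assertion follows from (4). Since $g^{-1}D^jv=Z^jv$, a bound for $Z$ gives a bound for $g^{-1}$. Then $F\le T$ bounds $|\det g|$ from above, which gives the first assertion. $\Box$

So for $w\in\mathcal P_n^\circ$ the function $F_w$ satisfies the Palais–Smale condition, and Morse theory applies. For large $T$ and a non-critical level $t$ we put
$$\mathcal H_w=H_\nu(G,\{F_w\le-T\};\mathbf Z),\qquad \mathcal H_w^t=H_\nu(\{F_w\le t\},\{F_w\le-T\};\mathbf Z).$$
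These groups have the following properties.

(A) *They form local systems, as long as $t$ stays non-critical.* Indeed, for a path $w(\tau)$ the field $-(\partial F/\partial\tau)\nabla F/|\nabla F|^2$ is bounded near a non-critical level, by Lemma 3. After a cutoff its flow is complete, and it identifies the sublevel sets.

(B) *Suppose that all critical points $p$ of $F_{w_0}$ are non-degenerate. Then near $w_0$ there is a locally constant basis $\gamma_p$ of $\mathcal H_w$ such that every $\mathcal H^t_w$ is spanned by the $\gamma_p$ with $F_w(p)<t$.* Indeed, $F_w$ is pluriharmonic, so all indices equal $\nu$. Thus the $\mathcal H_w^t$ filter $\mathcal H_w$ by direct summands, with one generator for each critical point. Let $t_0$ be a critical level of $F_{w_0}$. Small descending discs at its critical points depend continuously on $w$ and give a basis of $\mathcal H_w^{t_0+\epsilon}/\mathcal H_w^{t_0-\epsilon}$. Those with $F_w(p)<t$ span a direct summand which lies in the image of $\mathcal H_w^t$ and has the same rank, so it equals this image. We lift these bases to $\mathcal H_w$.

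(C) Complex conjugation on $G$ induces isomorphisms $\kappa:\mathcal H_w\to\mathcal H_{\bar w}$ of local systems. Let $w$ be real, with non-degenerate critical points. On each graded piece, $\kappa$ permutes the discs up to signs, as conjugation permutes the critical points. At a real point $p$ of real Morse index $j$, the disc has $j$ real and $\nu-j$ imaginary directions. So $\kappa$ multiplies it by $\varepsilon(p)=(-1)^j$, the sign of the Hessian determinant. Using (i) and (ii), we obtain for $A=\mathcal H_w/\mathcal H_w^t$
$$\mathrm{tr}(\kappa|A)=\sum_{p\ \mathrm{real},\ F_w(p)>t}\varepsilon(p),\qquad s(A)\le\#\{p\ \mathrm{real}:F_w(p)>t\}.\tag{5}$$

## 4. Proof of Theorem 1

For $R>0$ put $w_R(z)=R^nw(z/R)$. The substitution $z\mapsto Rz$ identifies the solutions of $W_h=w_R$ with those of
$$W_{Rh}(q)=w.\tag{6}$$
It preserves $\mathrm{tr}\,DX_q$, and multiplies $J$ and $\det(v_q,X_qv_q,\dots)$, taken in the monomial bases, by powers of $R$. So we can study the critical points of $F_{w_R}$ by applying the constructions of Section 3 with exponents $Rh$. First we let $R\to\infty$, and then $R\to0$.

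**Lemma 4** *The monodromy of $\mathcal H$ factors through $S_n$, and $\mathcal H\otimes\mathrm{sgn}\cong M^\lambda$. There is a sign $\varepsilon_0$ such that for real $w\in\mathcal P_n^\circ$ we have $\kappa=\varepsilon_0\sigma$, where $\sigma$ is the permutation of the zeros of $w$ by conjugation.*

*Proof.* Let $x=(x_1,\dots,x_n)$ be the zeros of $w$. We regard a tabloid as a map $\omega:\{1,\dots,n\}\to\{1,\dots,k\}$. For large $R$ the solutions of (6) are simple, and they tend, locally uniformly in $x$, to the factorizations
$$q_i=\prod_{\omega(j)=i}(z-x_j),$$
one for each tabloid $\omega$.

Identify $E$ and $E^+$ with spaces of $k$-tuples of polynomials. As $R\to\infty$, the space $K$ tends to $\bigoplus\mathbf Cq_i$. So $X_q$ tends to multiplication by $z$ on $\bigoplus\mathbf C[z]/(q_i)$. Also $D/R$ tends to $\bigoplus h_i$, and $R^{1-k}v_q$ tends to $(a'(h_i)q_i')_i$. Therefore, up to real constants and powers of $R$,
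$$\theta\sim\prod_i\mathrm{disc}\,q_i\prod_{i<j}\mathrm{Res}(q_i,q_j),\qquad J\sim\prod_{i<j}\mathrm{Res}(q_i,q_j).$$
By Lemma 2, if $w$ is real with $c$ non-real pairs and $R$ is large, every real critical point has
$$\varepsilon(p)=(-1)^c\varepsilon_0,\tag{7}$$
with a fixed sign $\varepsilon_0$. The critical values $F_\omega$ of $F_{w_R}$ satisfy
$$F_\omega/R\to\ell_\omega(x)=\mathrm{Re}\sum_jh_{\omega(j)}x_j .\tag{8}$$
These functions of $x$ are pluriharmonic, so their derivatives converge too.

If all $x_j$ are real and $R$ is large, then all critical points are real. By (5) and (7), the involution $\kappa$ has trace $\varepsilon_0\,\mathrm{rank}\,\mathcal H$, so $\kappa=\varepsilon_0$. By connectedness this holds for all $w\in\mathcal P_n^\circ$ with real zeros.

Starting from such a $w$, rotate two adjacent zeros by $\pi/2$ about their midpoint. We arrive at a real polynomial $w'$. Let $\rho$ and $\bar\rho$ be the transports along this path and along its conjugate. Then
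$$\rho^{-1}\kappa_{w'}\rho=\varepsilon_0\,\rho^{-1}\bar\rho .$$
The left side is an involution, and $\rho^{-1}\bar\rho$ is the monodromy of a standard generator of the braid group or of its inverse. So the monodromy factors through $S_n$. Over the connected space of ordered configurations $x$, the local system is therefore constant, and $\kappa$ is the constant $\varepsilon_0$. When $\bar x=\sigma x$, this means that $\kappa=\varepsilon_0\sigma$ on $\mathcal H_w$.

It remains to find the module. Let $\mathcal C_\omega$ be the connected set of configurations in which $\mathrm{Re}\,x_j>\mathrm{Re}\,x_l$ whenever $\omega(j)<\omega(l)$. On this set $\ell_\omega$ is smaller than all other $\ell_{\omega'}$. So for large $R$ the lowest term of the filtration is a subgroup $L_\omega\subset\mathcal H$ of rank one, independent of $x\in\mathcal C_\omega$ and of $R$. The group $S_n$ permutes the $L_\omega$ as it permutes tabloids.

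We claim that $\mathcal H=\bigoplus L_\omega$. Fix $x^*$ with distinct imaginary parts and distinct values $\ell_\omega(x^*)$. For a given $\omega$ consider the path
$$x_j(\tau)=x_j^*+\tau h_{\omega(j)},\qquad \tau_0\le\tau\le0,$$
where $\tau_0$ is so negative that $x(\tau_0)\in\mathcal C_\omega$. For $\omega'\neq\omega$, the derivative of $\ell_\omega-\ell_{\omega'}$ along it is $\frac12\sum_j(h_{\omega(j)}-h_{\omega'(j)})^2>0$. By (8), all $F_\omega-F_{\omega'}$ are strictly increasing when $R$ is large.

At the start, $L_\omega$ generates the graded piece at the level $F_\omega$. This property could be lost only when $F_\omega$ crosses other critical values. Take the basis (B) at such a moment. Just before it, a generator of $L_\omega$ is $\pm\gamma_\omega$ plus a combination of the $\gamma_{\omega'}$ with $F_{\omega'}<F_\omega$. These inequalities persist, so the property still holds after the crossing. Thus at $x^*$ the groups $L_\omega$ generate all the graded pieces, which proves the claim.

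So $\mathcal H$ is induced from a character of the stabilizer of $\omega$. If $\omega(j)=\omega(l)$, choose $x\in\mathcal C_\omega$ with $x_j=\bar x_l$ and all other zeros real. By (7), $\kappa=\varepsilon_0(j\,l)$ acts on $L_\omega$ as $-\varepsilon_0$. So this character is the sign. $\Box$

Now let $R\to0$. The space $E^+$ is the kernel of $\prod(\partial-Rh_i)^{\lambda_i+1}$. We identify it with $\mathbf C^{n+k}$ by initial conditions at $0$, and take limits of its subspaces in the Grassmannians of $\mathbf C^{n+k}$. These limits are spaces of polynomials, and suitable bases converge locally uniformly. We write $\mu\rhd\lambda$ for strict dominance, and allow zero parts in the notation $\Omega_\mu$.

**Lemma 5** *Let $Q\subset\mathcal P_n$ be a compact set of regular values of $W:\Omega_\lambda\to\mathcal P_n$. For small $R$ and $w\in Q$, each $V\in W^{-1}(w)$ has exactly one solution of (6) with $V_q$ near $V$. This solution is simple and depends continuously on $w$ and $R$. All limits of the remaining solutions as $R\to0$ lie in cells $\Omega_\mu$ with $\mu\rhd\lambda$.*

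We call the first $f^\lambda$ solutions *principal*. By uniqueness, for real $w$ a principal solution is real if and only if its $V$ is real.

*Proof.* Hurwitz's theorem gives the following fact.

$(*)$ If spaces spanned by functions $e^{Rh_lz}r_l(z)$, $i\le l\le k$, with $r_l\neq0$ and $\deg r_l\le\lambda_l$, have a limit, then the Wronskian of the limit has degree at most $\lambda_i+\dots+\lambda_k$.

A limit of solutions of (6) has its Wronskian in $Q$, so it lies in some $\Omega_\mu$ with $|\mu|=n$. The Wronskian of any of its subspaces of dimension $k-i+1$ has degree at least $\mu_i+\dots+\mu_k$, with equality only for the subspace of lowest degrees. By $(*)$, either $\mu=\lambda$ or $\mu\rhd\lambda$.

Each $V\in\Omega_\lambda$ has a unique basis of monic polynomials $p_i$ of degrees $d_i$ such that $p_i$ contains no $z^{d_l}$ with $l>i$. Let $V^i$ be the span of $p_i,\dots,p_k$. We construct deformations $V^i(R)$, holomorphic in $V$ and in small complex $R$, by descending induction from $V^{k+1}=0$. For $R\ne0$ the space
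$$B_i=V^{i+1}(R)+\{e^{Rh_iz}r:\deg r\le\lambda_i\}$$
has dimension $d_i+1$. Let $y$ belong to a limit of these spaces. Applying $(*)$ to $V^{i+1}+\mathbf Cy$ we obtain $\deg y\le d_i$. So $B_i$ tends to the space of all polynomials of degree at most $d_i$, and it extends holomorphically to $R=0$. We obtain $V^i(R)$ by adjoining to $V^{i+1}(R)$ the element of $B_i$ whose Taylor polynomial of order $d_i$ at $0$ is $p_i$.

For small $R\neq0$ the Wronskian of $V^1(R)$ has $n$ zeros, so $V^1(R)=V_q$ for some $q\in Y$. Conversely, let $V_q$ be close to $V$, with $R$ small. By $(*)$ and the case of equality above, the span of $u_i,\dots,u_k$ is close to $V^i$. Taking Taylor polynomials successively, we find a unique $\tilde V\in\Omega_\lambda$ near $V$ with $V_q=\tilde V^1(R)$. In these coordinates $W_{Rh}$ is a holomorphic deformation of $W$, and the implicit function theorem completes the proof. $\Box$

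Let $\mathrm{ct}(\mu)=\frac12\sum\mu_i(\mu_i-2i+1)$ be the sum of the contents of $\mu$. If $\mu\rhd\lambda$ then $\mathrm{ct}(\mu)\ge\mathrm{ct}(\lambda)+1$.

**Lemma 6** *Suppose in addition that $Q\subset\mathcal P_n^\circ$. For small $R$ and $w\in Q$, the critical values of $F_{w_R}$ at the principal solutions are greater than all its other critical values.*

*Proof.* Replacing $X$ by $\tau X$ multiplies the eigenvalues by $\tau$ and $\det g$ by $\tau^{n(n-1)/2}$. So along any smooth branch of critical points
$$R\,\frac{dF}{dR}=\mathrm{Re}\,\mathrm{tr}\,DX_q+\frac{n(n-1)}2.\tag{9}$$
In computing this trace we write $h$ for $Rh$, and "const" for quantities which are the same for all solutions of (6).

Let $\Sigma_i$ be the sum of the zeros of $q_i$, and let $l_i$ be the Lagrange basis polynomials for the nodes $h_i$. The functions $l_i(\partial)u$ form a basis of $K$. This shows that the diagonal block of $X_q$ on $E_i$ is multiplication by $z$ modulo the monic polynomial $l_i(\partial+h_i)q_i$. Hence
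$$\mathrm{tr}\,DX_q=\sum h_i\Sigma_i+\mathrm{const}.$$

The monic differential operator with kernel $V_q$ has coefficients of the form $r/w$, $\deg r\le n$. Expand it at infinity:
$$a(\partial)+z^{-1}A_1(\partial)+z^{-2}A_2(\partial)+\cdots,\qquad\deg A_j<k.$$
Applying it to $u_i$, we find first that $A_1(h_i)=-\lambda_ia'(h_i)$, which determines $A_1$, and then that $A_2(h_i)=-a'(h_i)\Sigma_i+\mathrm{const}$. Write $A_2(y)=\sum\alpha_jy^j$. The residue theorem gives
$$\sum_i\frac{h_iA_2(h_i)}{a'(h_i)}=\alpha_{k-2}+\alpha_{k-1}\sum_i h_i,$$
and $\alpha_{k-1}$ is determined by $w$. So $\mathrm{tr}\,DX_q=-\alpha_{k-2}+\mathrm{const}$.

If $V_q$ tends to a point of $\Omega_\mu$, then $\alpha_{k-2}$ tends to the corresponding coefficient of the limit operator. The indicial equation of that operator at infinity has roots $\mu_i+k-i$. Its third coefficient shows that, up to terms depending only on $n$ and $k$, the limit of $-\alpha_{k-2}$ equals $\frac12\sum(\mu_i+k-i)^2$, or equivalently $\mathrm{ct}(\mu)$.

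By Lemma 5 and compactness, there is $R_0$ such that for $R\le R_0$ and $w\in Q$, the expression (9) is greater by at least $1/2$ at every non-principal solution than at every principal one. Since $W_h$ is finite, each solution can be continued to $R_0$ along a piecewise smooth branch, which stays principal or non-principal. The critical values at $R_0$ are bounded, so integration of (9) proves the lemma. $\Box$

A level $t$ separating the two groups of critical values defines a free quotient $A=\mathcal H/\mathcal H^t$ of rank $f^\lambda$. Every loop in $\mathcal P_n^\circ$ is homotopic to a loop of regular values of $W$, and these values form a connected set. Applying Lemma 6 and (A) to paths of regular values, we see that $A$ is a well-defined quotient $S_n$-module of $\mathcal H$.

**Lemma 7** *$A\otimes\mathrm{sgn}$ is isomorphic to the dual of $S^\lambda$.*

*Proof.* We estimate the trace of a transposition. The argument uses the two types of solutions at a double zero, which also underlie the orientation in [11].

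Let $w_0$ have one double zero and $n-2$ simple zeros, all real and in general position. At the double zero, a space $V\in W^{-1}(w_0)$ has vanishing orders
$$(0,\dots,k-2,k+1)\qquad\text{or}\qquad(0,\dots,k-3,k-1,k).$$
The two corresponding Schubert intersections are transversal ([17]; by [14] this holds for all real positions). They consist of $f^{\lambda/(2)}$ and $f^{\lambda/(1,1)}$ points. These numbers add up to $f^\lambda$, so $w_0$ is a regular value.

Include $w_0$ in a short real path of regular values from $w_+$ to $w_-$, along which the double zero splits into two real zeros on the side of $w_+$ and into a conjugate pair on the side of $w_-$. Choose $R$ small and such that all solutions of (6) for $w_\pm$ are simple. The last condition excludes only finitely many $R$, since it is algebraic and holds for large $R$.

At $w_+$ we have $\kappa=\varepsilon_0$. By (5), all principal solutions there are real and have sign $\varepsilon_0$. They stay simple along the path, so they stay real and $J$ keeps its sign. For the $f^{\lambda/(1,1)}$ solutions of the second type, Lemma 1 shows that $\theta$ does not vanish either, provided that $R$ is small. By Lemma 2, these solutions still have sign $\varepsilon_0$ at $w_-$.

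Now (5) and Lemma 4 show that the trace of a transposition on $A\otimes\mathrm{sgn}$ is at most
$$f^{\lambda/(2)}-f^{\lambda/(1,1)}=\chi^\lambda((1\,2)).$$
On the other hand, $A\otimes\mathrm{sgn}$ is a quotient of $M^\lambda$ of rank $f^\lambda$. Over $\mathbf Q$, the module $M^\lambda$ contains $S^\lambda$ once, and its other constituents are $S^\mu$ with $\mu\rhd\lambda$ [10, §4]. By Frobenius's formula
$$\frac{\chi^\mu((1\,2))}{f^\mu}=\frac{2\,\mathrm{ct}(\mu)}{n(n-1)},$$
and this ratio is strictly greater for $\mu\rhd\lambda$ than for $\lambda$. So the quotient is $S^\lambda$ over $\mathbf Q$. Since $A$ is free, the kernel of $M^\lambda\to A\otimes\mathrm{sgn}$ is the orthogonal complement of $S^\lambda$ for the form in which tabloids are orthonormal. As $S^\lambda$ is a direct summand of the abelian group $M^\lambda$, the quotient by this complement is $\mathrm{Hom}(S^\lambda,\mathbf Z)$. $\Box$

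*End of the proof of Theorem 1.* Let $w$ be real, with $c$ pairs of non-real zeros. Suppose first that $w\in\mathcal P_n^\circ$ is a regular value of $W$. Choose a small $R$ for which all solutions of (6) are simple. By Lemmas 4 and 7, $s(A)=s(\lambda,c)$ for the involution $\kappa$ at $w_R$. By (5), at least $s(\lambda,c)$ principal solutions are real. By Lemma 5, so are at least $s(\lambda,c)$ points of $W^{-1}(w)$.

An arbitrary real $w$ is a limit of such polynomials with the same $c$. Since $W$ is finite and limits of real points are real, the estimate persists when solutions are counted with multiplicities. $\Box$

Finally we verify that $s(\lambda,c)$ is not smaller than the bound of [5]. Take $w$ and $R$ as in the first part of the last proof, and the level $t$ which defines $A$. The homology of the pair $(G,\{F\le t\})$ is $A$, concentrated in one dimension. By the localization theorem for involutions [2, Ch. VII], $s(A)$ equals the total dimension of the homology modulo 2 of the real part of this pair. The real part splits according to the sign of $\det g$. By Morse theory and Lemma 2, the difference of the Euler characteristics of the two pieces is
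$$\sum\varepsilon(p)\,\mathrm{sign}\,\theta=\pm\sum\mathrm{sign}\,J,$$
with summation over the real principal solutions. For small $R$, the coordinate change $V\mapsto q$ of Lemma 5 has a Jacobian of constant sign on a large real ball. So the last sum is, up to sign, the degree of the real Wronski map.
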